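\documentclass[a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setlist[enumerate]{itemsep=0.1cm,label=\upshape(\alph*)}
\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\newtheorem{Notation}[equation]{Notation}
\newtheorem{Question}[equation]{Question}
\theoremstyle{remark}
\newtheorem{Remark}[equation]{Remark}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\gd}{\mathrm{gd}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\id}{\mathrm{id}}

\begin{document}
\title[Growth rates without symmetry]{Growth rates of the number of indecomposable summands without symmetry}
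\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the number of indecomposable summands of $X^{\otimes n}$ and the length of $X^{\otimes n}$ have the same exponential growth rate whenever the tensor product is commutative up to a natural isomorphism. Consequently this rate is $\dim V$ for every representation $V$ of a quantum group, in every type, over every field and at every parameter. For weakly finite almost commutative Hopf algebras the rate is $\dim V$ if and only if the matrix coefficients of $V$ generate an algebra of subexponential growth. Without commutativity all tensor powers can be indecomposable, even for a Hopf algebra which is finite over a central Hopf subalgebra.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}\label{s:main}

Tensor powers can rarely be decomposed explicitly, but one can often say how many pieces they have. Let $\bk$ be any field. Representations and comodules are finite dimensional over $\bk$.

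\begin{Definition}
Let $b_n(X)$ be the number of indecomposable summands of $X^{\otimes n}$, counted with multiplicity, and let $\ell_n(X)$ be the length of $X^{\otimes n}$. Put
\[
\beta(X)=\lim_{n\to\infty}\sqrt[n]{b_n(X)},\qquad
\gd(X)=\lim_{n\to\infty}\sqrt[n]{\ell_n(X)}.
\]
\end{Definition}

The second number is the growth dimension of \cite{CEO1}. For a representation $V$ we have
\begin{equation}\label{eq:two}
\beta(V)\leq\gd(V)\leq\dim V.
\end{equation}
Coulembier, Ostrik and Tubbenhauer \cite[Theorem 1.4]{COT} proved $\beta(V)=\dim V$ for all representations of affine semigroup superschemes. Outside this symmetric setting they proved it for the vector representations of $U_q(\mathfrak{sl}_M)$ and $U_q(\mathfrak{gl}_M)$, and they asked about the other quantum groups. They also showed that it fails for comodules over certain Hopf algebras.

We treat the two inequalities in \eqref{eq:two} separately. The first one turns out to be an equality under a very weak assumption.

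\begin{Notation}
Throughout, $\cC$ is a $\bk$-linear abelian monoidal category with objects of finite length, finite dimensional morphism spaces and a bilinear, biexact tensor product. We suppress associators, and we assume that
\begin{equation}\label{eq:inj}
\End(X)\otimes_{\bk}\End(Y)\to\End(X\otimes Y)\quad\text{is injective for all }X,Y.
\end{equation}
Modules or comodules over a bialgebra form such a category. Condition \eqref{eq:inj} also holds in every \emph{tensor category}, meaning that $\cC$ is rigid and $\End(\one)=\bk$, by adjunction and the simplicity of $\one$.

A \emph{commutor} is a natural isomorphism $c_{X,Y}\colon X\otimes Y\to Y\otimes X$. No hexagon or other coherence axiom is required. Given a commutor, let $E_n(X)\subset\End(X^{\otimes n})$ be the subalgebra generated by the morphisms $\id\otimes c_{X^{\otimes i},X^{\otimes j}}\otimes\id$. For a braiding this is the image of the group algebra of the braid group. Let $b'_n(X)$ be the number of terms in a decomposition of $1\in E_n(X)$ into primitive orthogonal idempotents. Let $s_n(X)$ be the largest dimension of a simple module over $\bar{\bk}\otimes E_n(X)$.
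\end{Notation}

\begin{Theorem}\label{t:main}
If $\cC$ has a commutor, then every nonzero $X\in\cC$ satisfies
\[
\lim_{n\to\infty}\sqrt[n]{s_n(X)}=\lim_{n\to\infty}\sqrt[n]{b'_n(X)}=\beta(X)=\gd(X)\in[1,\infty].
\]
\end{Theorem}

We turn to the second inequality. Dualizing \cite{Dr}, call a bialgebra $H$ \emph{almost commutative} if there is a convolution invertible form $\mathsf{r}$ on $H\otimes H$ with
\[
\mathsf{r}(x_{(1)},y_{(1)})\,x_{(2)}y_{(2)}=y_{(1)}x_{(1)}\,\mathsf{r}(x_{(2)},y_{(2)}).
\]
Then $v\otimes w\mapsto w_{(0)}\otimes v_{(0)}\,\mathsf{r}(v_{(1)},w_{(1)})$ is a commutor on right comodules. All coquasitriangular bialgebras are almost commutative. Write $C(V)\subset H$ for the span of the matrix coefficients of a comodule $V$, so that $C(V\otimes W)=C(V)C(W)$. The algebra generated by $C(V)$ has \emph{subexponential growth} if $\lim_n\sqrt[n]{\dim C(V)^n}\leq1$. An algebra is \emph{weakly finite} if $xy=1$ implies $yx=1$ for square matrices over it. Noetherian algebras and residually finite dimensional algebras are weakly finite.

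\begin{Theorem}\label{t:dim}
\leavevmode
\begin{enumerate}
\item Let $\mathfrak{g}$ be a complex semisimple Lie algebra or $\mathfrak{gl}_M$, let $q\in\bk\setminus\{0\}$, and let $U_q^{\bk}(\mathfrak{g})$ be Lusztig's divided power quantum group. Then $\beta(V)=\dim V$ for every integrable representation $V$ of type $1$.

\item Let $V$ be a comodule over an almost commutative bialgebra $H$. If $C(V)$ generates an algebra of subexponential growth, then $\beta(V)=\dim V$. In particular, this holds for all $V$ if $H$ has finite Gelfand--Kirillov dimension.

\item Let $V$ be a comodule over a weakly finite almost commutative Hopf algebra. Then $\beta(V)=\dim V$ if and only if $C(V)$ generates an algebra of subexponential growth.
\end{enumerate}
\end{Theorem}

Part (a) answers the last question in \cite[Section 6]{COT}. In the braided case the number $\beta(V)$ also cannot be deformed, whether or not it equals $\dim V$. Let $\mathcal{Y}_M$ be the scheme over $\mathbb{Z}$ of invertible $M^2\times M^2$ matrices $R$ with $R_{12}R_{23}R_{12}=R_{23}R_{12}R_{23}$.

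\begin{Theorem}\label{t:rigid}
Let $V$ be an $M$-dimensional comodule over a coquasitriangular bialgebra, over any field. Then $\beta(V)$ depends only on the connected component of $\mathcal{Y}_M$ which contains $c_{V,V}$. Hence $\beta(V)$ takes only finitely many values for each $M$, and it equals $M$ on the component of the flip.
\end{Theorem}

The counterexamples in \cite{COT} are semisimple, so only the second inequality in \eqref{eq:two} is strict for them. Without a commutor the first one fails as well.

\begin{Theorem}\label{t:false}
There is a complex Hopf algebra of Gelfand--Kirillov dimension three, free of rank $27$ over a central Hopf subalgebra, with a two dimensional comodule $V$ such that $b_n(V)=1$ and $\ell_n(V)=2^n$ for all $n$.
\end{Theorem}

\begin{Remark}
\leavevmode
\begin{enumerate}
\item Let $F\colon\mathcal{D}\to\cC$ be a faithful $\bk$-linear braided functor from an additive Karoubian category. Then
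\[
E_n(FX)\subset\End_{\mathcal{D}}(X^{\otimes n})\subset\End_{\cC}\big((FX)^{\otimes n}\big),
\]
so Theorem \ref{t:main} gives $\beta(X)=\gd(FX)$. Taking for $\cC$ the category of super vector spaces, we recover the superscheme case of \cite{COT}, with a proof that uses no tilting theory. We also get positive answers to the questions in \cite[Section 6]{COT} about $b'_n$ in positive characteristic and, taking $\cC=\mathrm{Ver}_p$, about the Verlinde category. Additivity and multiplicativity of $\beta$ are treated in Proposition \ref{p:ring}.

\item The equality $\beta(V)=\dim V$ holds for commutative Hopf algebras by \cite{COT}, and for finite dimensional ones by \cite[Section 2]{CEOT}. Theorem \ref{t:false} shows that it does not pass to extensions of these two classes.
\end{enumerate}
\end{Remark}

\begin{Remark}
We compare with earlier work and record the origin of some ideas.
\begin{enumerate}
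\item The closest result to Theorem \ref{t:dim}(a) is due to O'Sullivan and Tubbenhauer \cite{OT}, who determine the order of magnitude of $b_n$ for tilting modules at complex roots of unity. For groups, the polynomial factor in $b_n$ is studied in \cite{CEO2,La} in the linearly reductive case, and in \cite{CEOT,Sh,LS} for $SL_2$ in positive characteristic. These results are finer than ours where they apply. We determine only the exponential rate.

\item Passing to an associated graded object to control the action of a symmetric group is a device from \cite{De} and \cite[Section 4]{CEO1}. Core partitions are used for supergroups in \cite[Section 3]{COT}. Lifts of permutations to braids are played against moderate growth in \cite{EP}.

\item For compact quantum groups, subexponential growth implies coamenability \cite[Theorem 4.6]{DPR}, and coamenability is equivalent to a F{\o}lner condition \cite{Ky}. Lemma \ref{l:kesten} is a nonsemisimple analog of one half of that equivalence, and the square root in its proof is borrowed from the method of evolving sets \cite{MP}. Lemma \ref{l:petridis} is modeled on Petridis' proof of Pl\"unnecke's inequality \cite{Pe}. The use of weak finiteness follows Skryabin \cite{Sk}.
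\end{enumerate}
\end{Remark}

\section{Commutors and consequences}\label{s:commutor}

In this section $\cC$ has a commutor and $X\neq0$.

For a nonzero finite dimensional algebra $E$, let $\nu(E)$ be the number of indecomposable summands of the regular module, and let $s(E)$ be the largest dimension of a simple $\bar{\bk}\otimes E$-module. Thus
\[
b_n(X)=\nu\big(\End(X^{\otimes n})\big),\qquad b'_n(X)=\nu\big(E_n(X)\big),\qquad s_n(X)=s\big(E_n(X)\big).
\]
Neither $\nu$ nor $s$ increases on passing to a unital subalgebra. For $s$ the reason is that every simple module of the subalgebra is a composition factor of the restriction of a simple module. Both $\nu$ and $s$ are supermultiplicative on tensor products of algebras.

By \eqref{eq:inj}, tensor products of nonzero objects are nonzero, and $E_n(X)\otimes E_m(X)$ embeds in $E_{n+m}(X)$. So the sequences $s_n$, $b'_n$, $b_n$, $\ell_n$ are supermultiplicative. By Fekete's lemma their $n$th roots converge to their suprema. Put $\sigma(X)=\lim_n\sqrt[n]{s_n(X)}$. Since $E_N(X^{\otimes n})\subset E_{nN}(X)$, we have
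\begin{equation}\label{eq:cable}
\sigma(X^{\otimes n})\leq\sigma(X)^n.
\end{equation}

\begin{Lemma}\label{l:easy}
We have $\sigma(X)\leq\lim_n\sqrt[n]{b'_n(X)}\leq\beta(X)\leq\gd(X)$.
\end{Lemma}

\begin{proof}
Only the first inequality needs an argument. Fix $n$ and put $E=E_n(X)$. Choose a finite extension $\bK$ of $\bk$ such that $\bK\otimes E$ has $s(E)$ nonzero orthogonal idempotents. Then $\bK\otimes E^{\otimes t}$ has $s(E)^t$ of them. As an $E^{\otimes t}$-module it is free of rank $[\bK:\bk]$. The Krull--Schmidt theorem gives
\[
s_n(X)^t\leq[\bK:\bk]\,\nu(E^{\otimes t})\leq[\bK:\bk]\,b'_{nt}(X).
\]
Take $nt$-th roots and let $t\to\infty$.
\end{proof}

The main step converts the multiplicity of a composition factor into large simple modules.

\begin{Proposition}\label{p:key}
If a simple object $L$ occurs $m\geq1$ times as a composition factor of $Y$, then
\[
\sigma(Y)\cdot\min\{\sigma(Y),\sigma(L)\}\geq m/12.
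\]
\end{Proposition}

We postpone the proof and first deduce the main theorem.

\begin{proof}[Proof of Theorem \ref{t:main}]
By Lemma \ref{l:easy} it suffices to show $\sigma(X)\geq\gd(X)$. Let $m_n$ be the largest multiplicity of a composition factor of $X^{\otimes n}$. We claim that
\begin{equation}\label{eq:mult}
\lim_{n\to\infty}\sqrt[n]{m_n}=\gd(X).
\end{equation}
The sequence $m_n$ is supermultiplicative and $m_n\leq\ell_n(X)$. So the limit exists, equals the supremum, and is at most $\gd(X)$. Let $L_1,\dots,L_\ell$ be the composition factors of $X^{\otimes n}$, where $\ell=\ell_n(X)$. The Grothendieck ring is commutative, so the expansion of $([L_1]+\dots+[L_\ell])^{\ell}$ contains $\ell!\,[L_1\otimes\dots\otimes L_\ell]$. Hence $m_{n\ell}\geq\ell!\geq(\ell/3)^{\ell}$. The limit is therefore at least $\sqrt[n]{\ell_n(X)/3}$ for every $n$, which proves \eqref{eq:mult}.

Now apply Proposition \ref{p:key} to $Y=X^{\otimes n}$ and a composition factor $L$ of multiplicity $m_n$. With \eqref{eq:cable} it gives $\sigma(X)^{2n}\geq m_n/12$. By \eqref{eq:mult} this settles the case $\gd(X)=\infty$.

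Suppose that $\gd(X)<\infty$. From $\ell_t(Y)\geq m_n^t\,\ell_t(L)$ for all $t$ we get
\[
\sigma(L)\leq\gd(L)\leq\gd(X)^n/m_n.
\]
Therefore
\[
\sigma(X)^n\geq\sigma(Y)\geq\frac{m_n}{12\,\sigma(L)}\geq\frac{m_n^2}{12\,\gd(X)^n}.
\]
Taking $n$th roots and using \eqref{eq:mult}, we obtain $\sigma(X)\geq\gd(X)$.
\end{proof}

\subsection{Proof of Proposition \ref{p:key} -- vector spaces}

\begin{Lemma}\label{l:core}
For every $m\geq1$ there is $N\geq1$ such that $(\bar{\bk}^m)^{\otimes N}$ has a simple submodule $D$ for the symmetric group $S_N$ with $\dim D\geq(m/12)^N$.
\end{Lemma}

\begin{proof}
Let $e=\mathrm{char}(\bk)$ if this is positive, and $e=2$ otherwise. Consider the partition
\[
\kappa=\big((e-1)m,\,(e-1)(m-1),\,\dots,\,e-1\big),\qquad N=|\kappa|=\tfrac{1}{2}(e-1)m(m+1)\geq em^2/4.
\]
Its first column hook lengths are $em-1,\dots,2e-1,e-1$, so $\kappa$ is an $e$-core. The Specht module $D$ of $\kappa$ is therefore simple, being of defect zero in positive characteristic \cite[Sections 2.7 and 6.1]{JK}. It embeds in the permutation module of shape $\kappa$, which is a summand of $(\bar{\bk}^m)^{\otimes N}$ because $\kappa$ has $m$ rows. All hook lengths are less than $em$, so the hook formula gives
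\[
\dim D\geq\frac{N!}{(em)^N}\geq\Big(\frac{N}{3em}\Big)^N\geq\Big(\frac{m}{12}\Big)^N.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{p:key} -- general case}

Fix $N$ and $D$ as in Lemma \ref{l:core}. Let $G$ be the free group on $\tau_1,\dots,\tau_{N-1}$. For every object $Z$ we have a homomorphism
\[
\rho_Z\colon\bk G\to E_N(Z),\qquad\tau_i\mapsto\id^{\otimes(i-1)}\otimes c_{Z,Z}\otimes\id^{\otimes(N-i-1)}.
\]
Say that a finite dimensional $\bar{\bk}G$-module \emph{belongs to} $Z$ if it is killed by $\ker\rho_Z$. A simple module belonging to $Z$ has dimension at most $s(\rho_Z(\bk G))\leq s_N(Z)\leq\sigma(Z)^N$.

\begin{Lemma}\label{l:graded}
A module which belongs to $L$ or to $L^{\oplus m}$ also belongs to $Y$.
\end{Lemma}

\begin{proof}
Choose a composition series $(Y_i)$ of $Y$. Filter $Y^{\otimes N}$ by the subobjects
\[
F_j=\sum_{i_1+\dots+i_N\leq j}Y_{i_1}\otimes\dots\otimes Y_{i_N}.
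\]
The canonical epimorphism $(\gr Y)^{\otimes N}\to\gr(Y^{\otimes N})$ is an isomorphism, because both sides have the same length by exactness of $\otimes$. By naturality of $c$, the group $G$ preserves each $F_j$ and this isomorphism is $G$-equivariant. Thus $\ker\rho_Y\subset\ker\rho_{\gr Y}$. Naturality also gives $\ker\rho_{\gr Y}\subset\ker\rho_Z$ for every direct summand $Z$ of $\gr Y$. Both $L$ and $L^{\oplus m}$ are such summands.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:key}]
Write $L^{\oplus m}=\bk^m\otimes_{\bk}L$, so that
\[
\End\big((L^{\oplus m})^{\otimes N}\big)=\End_{\bk}\big((\bk^m)^{\otimes N}\big)\otimes_{\bk}\End(L^{\otimes N}).
\]
Naturality of $c$ for the $m$ inclusions $L\to L^{\oplus m}$ shows that $\rho_{L^{\oplus m}}(g)=\pi(g)\otimes\rho_L(g)$ for $g\in G$. Here $\pi$ is the permutation action through the surjection $G\to S_N$.

Let $W$ be a simple module belonging to $L$. One exists since $L^{\otimes N}\neq0$. Then $D\otimes W$ is a module over $\pi(\bk G)\otimes\rho_L(\bk G)$. So, with the diagonal action of $G$, it belongs to $L^{\oplus m}$. Let $T$ be a simple quotient of this $G$-module. By Lemma \ref{l:graded}, both $T$ and $W$ belong to $Y$.

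The quotient map gives a nonzero $G$-homomorphism $D\to T\otimes W^{*}$, which is injective as $D$ is simple. Hence
\[
(m/12)^N\leq\dim D\leq\dim T\cdot\dim W\leq\sigma(Y)^N\min\{\sigma(Y),\sigma(L)\}^N.\qedhere
\]
\end{proof}

\section{Quantum groups, bialgebras and consequences}\label{s:quantum}

If every composition factor of $V^{\otimes n}$ has dimension at most $f(n)$, then $\ell_n(V)\geq(\dim V)^n/f(n)$. So, in the presence of a commutor, Theorem \ref{t:main} gives $\beta(V)=\dim V$ as soon as $f$ can be chosen subexponential.

\begin{proof}[Proof of Theorem \ref{t:dim}(a)]
A finite extension $\bK$ of $\bk$ multiplies $b_n(V)$ by a factor between $1$ and $[\bK:\bk]$, since $\bK\otimes V^{\otimes n}$ restricts to $[\bK:\bk]$ copies of $V^{\otimes n}$. We may therefore adjoin a root of $q$. The integrable representations then form a braided category \cite[Chapter 32]{Lu}.

Every simple representation is a quotient of a Weyl module \cite[Chapter 31]{Lu}, whose dimension is given by Weyl's formula. The weights of $V^{\otimes n}$ are of size $O(n)$. So we can take for $f$ a polynomial whose degree is the number of positive roots.
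\end{proof}

\begin{proof}[Proof of Theorem \ref{t:dim}(b)]
A composition factor $L$ of $V^{\otimes n}$ embeds in $C(L)\subset C(V)^n$. So we can take $f(n)=\dim C(V)^n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:rigid}]
For a point $R$ of $\mathcal{Y}_M$ with values in a field, consider the associated representation of the braid group on $n$ strands over an algebraic closure. Let $s_n(R)$ be the largest dimension of its composition factors. This number does not change under field extensions. A faithful module over a finite dimensional algebra has every simple module as a composition factor, so $s_n(V)=s_n(c_{V,V})$.

Every $R$ is of the form $c_{V,V}$ for a comodule over a coquasitriangular bialgebra, namely the FRT bialgebra $A(R)$ \cite[Section VIII.6]{Ka}. Thus $\sigma(R)=\lim_n\sqrt[n]{s_n(R)}$ exists. By Theorem \ref{t:main},
\begin{equation}\label{eq:R}
\sigma(R)=\beta(V)=\gd(V)
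\end{equation}
for \emph{every} coquasitriangular bialgebra and every comodule $V$ with $c_{V,V}=R$.

As $\mathcal{Y}_M$ is noetherian, it suffices to show that $\sigma$ is invariant under specialization. So let $R$ be a point with values in a valuation ring $\cO$, with algebraically closed fraction field $\bK$ and residue field $\bk$. Every subspace of $(\bK^M)^{\otimes n}$ meets the lattice $(\cO^M)^{\otimes n}$ in a direct summand, and hence reduces to a subspace of $(\bk^M)^{\otimes n}$ of the same dimension. Reducing a composition series for the braid group gives $s_n(R_{\bk})\leq s_n(R_{\bK})$.

For the opposite inequality, let $A\subset A(R_{\bK})$ be the $\cO$-subalgebra generated by the matrix coefficients of $\bK^M$ in its standard basis. It is a torsion free $\cO$-bialgebra. The form $\mathsf{r}$ and its inverse take values in $\cO$ on $A$, because they are bimultiplicative and $R^{\pm1}$ have entries in $\cO$. So $\bk\otimes_{\cO}A$ is coquasitriangular, and its comodule $\bk^M$ has braiding $R_{\bk}$. A composition series of the $A(R_{\bK})$-comodule $(\bK^M)^{\otimes n}$ reduces to a strictly increasing chain of subcomodules of $(\bk^M)^{\otimes n}$. Hence $\gd(\bK^M)\leq\gd(\bk^M)$, and \eqref{eq:R} gives $\sigma(R_{\bK})\leq\sigma(R_{\bk})$.

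Finally, the flip comes from the bialgebra $\bk$, for which $\beta(V)=M$.
\end{proof}

\section{Hopf algebras and subexponential growth}\label{s:converse}

This section proves the remaining implication in Theorem \ref{t:dim}(c). We begin with a consequence of Theorem \ref{t:main}.

\begin{Proposition}\label{p:ring}
Let $\cC$ be a tensor category with a commutor over an algebraically closed field. If $\beta(X)$ and $\beta(Y)$ are finite and $Z$ is an extension of $X$ by $Y$, then
\[
\beta(X\otimes Y)=\beta(X)\beta(Y),\qquad\beta(Z)=\beta(X)+\beta(Y).
\]
\end{Proposition}

\begin{proof}
We may assume $X,Y\neq0$. For every nonzero object $U$ we have $s_n(U)^2\leq\dim\End(U^{\otimes n})\leq\ell_n(U)^2$. So Theorem \ref{t:main} gives
\begin{equation}\label{eq:end}
\beta(U)^2=\lim_{n\to\infty}\sqrt[n]{\dim\End(U^{\otimes n})}.
\end{equation}
Reordering tensor factors and using adjunction, we get isomorphisms of vector spaces
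\begin{align*}
\End\big((X\otimes X^{*})^{\otimes n}\big)&\cong\End(X^{\otimes2n}),\\
\End\big((X\otimes Y)^{\otimes n}\big)&\cong\Hom\big((X\otimes X^{*})^{\otimes n},(Y\otimes Y^{*})^{\otimes n}\big).
\end{align*}
The first gives $\gd(X\otimes X^{*})=\beta(X\otimes X^{*})=\beta(X)^2$, and likewise for $Y$. The space in the second line therefore has dimension at most
\[
\ell_n(X\otimes X^{*})\,\ell_n(Y\otimes Y^{*})\leq\beta(X)^{2n}\beta(Y)^{2n}.
\]
Hence $\beta(X\otimes Y)\leq\beta(X)\beta(Y)$. The length of an object is at most its growth dimension, so
\[
\ell_i(X)\ell_j(Y)\leq\ell_1(X^{\otimes i}\otimes Y^{\otimes j})\leq\beta(X)^i\beta(Y)^j.
\]
Taking $i=j$ proves the first claim. The second follows from these bounds and the identity
\[
\ell_n(Z)=\sum_i\binom{n}{i}\ell_1(X^{\otimes i}\otimes Y^{\otimes(n-i)}),
\]
since for $0<x<\beta(X)$ the sequence $\ell_i(X)/x^i$ is bounded away from zero, and likewise for $Y$.
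\end{proof}

In the next two lemmas $\bk$ is algebraically closed, $H$ is a Hopf algebra with bijective antipode $S$, and $\lambda>1$ is rational. Moreover, $B\subset H$ is a nonzero finite dimensional subcoalgebra, which we also view as a right comodule. Subspaces of $H$ are understood to be finite dimensional.

\begin{Lemma}\label{l:kesten}
Suppose that $\dim AB\geq\lambda\dim A$ for all subspaces $A\subset H$. Put $W=B\oplus B^{*}$. Then there is $\theta<\dim W$ with $\dim\Hom(\one,W^{\otimes n})\leq\theta^n$ for all $n$.
\end{Lemma}

\begin{Lemma}\label{l:petridis}
Suppose that $H$ is weakly finite and that $\dim FB<\lambda\dim F$ for some subspace $F\subset H$. Then there is a nonzero finite dimensional subcoalgebra $A\subset H$ with
\[
\dim CAB\leq\lambda\dim CA\quad\text{for all subspaces }C\subset H.
\]
\end{Lemma}

\begin{proof}[Proof of Theorem \ref{t:dim}(c)]
One implication is part (b). Assume that $\beta(V)=\dim V>0$. The hypotheses persist over $\bar{\bk}$. For weak finiteness, this is because $\bK\otimes H$ embeds in a matrix algebra over $H$ when $\bK/\bk$ is finite. So let $\bk$ be algebraically closed.

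For a comodule $X$, the commutor gives isomorphisms
\[
\Hom(U,X^{**})\cong\Hom(U\otimes X^{*},\one)\cong\Hom(X^{*}\otimes U,\one)\cong\Hom(U,X),
\]
natural in $U$. Hence $X^{**}\cong X$ and $S^2(C(X))=C(X)$. Thus $S$ is bijective and the comodules form a tensor category.

Put $B=C(V)$. It is a quotient of a direct sum of copies of $V$. Since $\beta$ is additive by Proposition \ref{p:ring} and bounded by $\dim$, we get $\beta(B)=\dim B$. Duality preserves $\beta$, so the self-dual comodule $W=B\oplus B^{*}$ has $\beta(W)=\dim W$. Now $\Hom(\one,W^{\otimes2n})\cong\End(W^{\otimes n})$, so by \eqref{eq:end} the conclusion of Lemma \ref{l:kesten} is false.

Hence Lemma \ref{l:petridis} applies for every rational $\lambda>1$, and yields a subcoalgebra $A$. We have
\[
AB=C(A\otimes B)=C(B\otimes A)=BA.
\]
Taking $C=B^n$ gives $\dim B^{n+1}A\leq\lambda\dim B^nA$, so $\dim B^nA\leq\lambda^n\dim A$. As $A$ is a nonzero subcoalgebra, $1\in A\,S(A)$. Therefore
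\[
\dim B^n\leq\dim B^nA\,S(A)\leq\lambda^n(\dim A)^2.
\]
Since $\lambda$ can be arbitrarily close to $1$, the growth is subexponential.
\end{proof}

\subsection{Proof of Lemma \ref{l:kesten}}

Let $d=\dim W$. Taking $A=\bk1$ shows that $\lambda\leq d$. The function $\varphi(x)=\sqrt{x}+\sqrt{(d-1)(d-x)}$ is strictly decreasing on $[1,d]$ and $\varphi(1)=d$. Put $\theta=\varphi(\lambda)<d$. We show by induction on $n$ that
\begin{equation}\label{eq:sqrt}
\dim\Hom(\one,A\otimes W^{\otimes n})\leq\theta^n\sqrt{\dim A}
\end{equation}
for all right subcomodules $A\subset H$. The case $A=\bk1$ is the lemma. For $n=0$ the inequality holds because the coinvariants of $H$ are the scalars.

Choose a basis $\xi_1,\dots,\xi_d$ of the linear dual of $W$ such that $\xi_1$ is the counit on $B$ and zero on $B^{*}$. For $A\neq0$ consider the comodule map
\[
A\otimes W\to H^{\oplus d},\qquad a\otimes w\mapsto\big(\xi_i(w_{(0)})\,aw_{(1)}\big)_{i}.
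\]
It is injective, since $a\otimes w\mapsto aw_{(1)}\otimes w_{(0)}$ has the left inverse $h\otimes w\mapsto hS^{-1}(w_{(1)})\otimes w_{(0)}$. Let $A_i\subset H$ consist of the $i$th coordinates of those elements in the image whose first $i-1$ coordinates vanish. The $A_i$ are subcomodules, and they are the subquotients of a filtration of $A\otimes W$.

We have $\sum_i\dim A_i=d\dim A$ and $A_1=AB$, so $x=\dim A_1/\dim A$ lies in $[\lambda,d]$. By the Cauchy--Schwarz inequality,
\[
\sum_{i=1}^{d}\sqrt{\dim A_i}\leq\varphi(x)\sqrt{\dim A}\leq\theta\sqrt{\dim A}.
\]
Left exactness of $\Hom(\one,-)$ gives $\dim\Hom(\one,A\otimes W^{\otimes(n+1)})\leq\sum_i\dim\Hom(\one,A_i\otimes W^{\otimes n})$. Thus \eqref{eq:sqrt} for $n$ implies it for $n+1$.\qed

\subsection{Proof of Lemma \ref{l:petridis}}

We use the following theorem on noncommutative rank, see \cite{FR} and \cite[Theorem 1.5]{IQS}. It is stated there for square matrices, and the general case follows by padding with zeros.

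\begin{quote}
Let $\mathcal{L}$ be a space of linear maps $U\to U'$ between finite dimensional vector spaces over an infinite field. Let $\delta$ be the maximum of $\dim Z-\dim\mathcal{L}Z$ over all subspaces $Z\subset U$. Then, for some $t\geq1$, there is an element of $\mathcal{L}\otimes\mathrm{Mat}_t$ whose kernel on $U^{\oplus t}$ has dimension $t\delta$.
\end{quote}

\emph{Step 1: the subspace $A$.}
Write $\lambda=r/s$ with positive integers $r,s$, and choose a finite dimensional subcoalgebra $A_0\supset F$. Put
\[
\delta=\max_{A\subset A_0}\,(r\dim A-s\dim AB)>0,
\]
where $A$ runs over all subspaces. Fix a maximizer $A$ which is minimal under inclusion. It is nonzero.

Let $\mathcal{L}$ be the space of maps $A_0^{\oplus r}\to(A_0B)^{\oplus s}$ given by right multiplication with $r\times s$ matrices over $B$. If $A'$ is the span of the coordinates of a subspace $Z\subset A_0^{\oplus r}$, then $Z\subset A'^{\oplus r}$ and $\mathcal{L}Z=(A'B)^{\oplus s}$. So our $\delta$ is the one in the quoted theorem. We may replace $(r,s,\delta)$ by $(tr,ts,t\delta)$, which does not change the maximizers. We then have $\mu\in\mathcal{L}$ whose kernel $Z$ has dimension $\delta$.

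By counting dimensions, the restriction $\mu\colon A^{\oplus r}\to(AB)^{\oplus s}$ has a kernel of dimension at least $\delta$. Hence $Z\subset A^{\oplus r}$, and this restriction is surjective. Multiplying on the left by a subspace $C$, we see that the same matrix maps $(CA)^{\oplus r}$ onto $(CAB)^{\oplus s}$. This proves the inequality in the lemma. It remains to show that $A$ is a subcoalgebra.

\emph{Step 2: a characterization of $A$.}
Call a subspace $A'\subset A_0$ \emph{closed} if $\mu^{-1}\big((A'B)^{\oplus s}\big)\subset A'^{\oplus r}$, where the preimage is taken in $A_0^{\oplus r}$. By Step 1, $A$ is closed. Intersections of closed subspaces are closed. If $A'\subset A$ is closed, then $\mu$ maps $A'^{\oplus r}$ onto $(A'B)^{\oplus s}$ with kernel $Z$. So $A'$ is a maximizer, and $A'=A$. Thus $A$ is contained in every closed subspace.

\emph{Step 3: the coproduct.}
View $H\otimes H$ as a right $H$-module through the first factor. It has the automorphism
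\[
\gamma(h\otimes a)=a_{(1)}h\otimes a_{(2)},\qquad\gamma^{-1}(h\otimes a)=S^{-1}(a_{(1)})h\otimes a_{(2)},
\]
which restricts to automorphisms of $H\otimes A_0$ and $H\otimes A_0B$. Put $P=\gamma(H\otimes A)$ and $Q=\gamma(H\otimes AB)$. These are free direct summands of those two modules, of ranks $\dim A$ and $\dim AB$. For $x\in B$ we have
\[
\gamma(h\otimes a)\cdot(1\otimes x)=\gamma\big(S^{-1}(x_{(1)})h\otimes ax_{(2)}\big),
\]
and hence $P\cdot(1\otimes B)\subset Q$.

Choose a linear projection $p\colon A_0^{\oplus r}\to Z$. Then $\psi=(\mu,p)\colon A_0^{\oplus r}\to(A_0B)^{\oplus s}\oplus Z$ is injective, so $\id_H\otimes\psi$ is a split monomorphism of $H$-modules. It restricts to a split monomorphism
\[
P^{\oplus r}\to Q^{\oplus s}\oplus(H\otimes Z).
\]
Both sides are free of rank $r\dim A=s\dim AB+\delta$. Since $H$ is weakly finite, this map is bijective.

Put $A'=\{a\in A_0\mid1\otimes a\in P\}$. Suppose that $a\in A_0^{\oplus r}$ has $\mu(a)\in(A'B)^{\oplus s}$. Then $1\otimes\psi(a)$ lies in $Q^{\oplus s}\oplus(H\otimes Z)$. By the bijectivity just proved and the injectivity of $\id_H\otimes\psi$, we get $1\otimes a\in P^{\oplus r}$. So $A'$ is closed, and Step 2 gives $A\subset A'$.

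This says that $\gamma^{-1}(1\otimes A)\subset H\otimes A$, that is, $\Delta(A)\subset H\otimes A$. The same argument for the opposite coproduct, with the same $A$ and $\mu$, gives $\Delta(A)\subset A\otimes H$. Hence $A$ is a subcoalgebra.\qed

\section{Counterexamples}\label{s:counter}

Both implications in Theorem \ref{t:dim}(c) fail without almost commutativity. For one of them, take the group algebra of a free group on two generators, and let $V$ be the sum of the two corresponding one dimensional comodules. Then $b_n(V)=2^n=\dim C(V)^n$.

For the other, let $q\in\BC\setminus\{0\}$. Let $H_q$ be the algebra generated by $g^{\pm1},u,v$ with
\[
uv=vu,\qquad gu=q\,ug,\qquad gv=q^{-1}vg.
\]
It is a Hopf algebra with $g$ grouplike and $\Delta(w)=g\otimes w+w\otimes g^{-1}$ for $w\in\{u,v\}$. Indeed, $\Delta(u)$ and $\Delta(v)$ commute because $gv\otimes ug^{-1}=vg\otimes g^{-1}u$ and $ug\otimes g^{-1}v=gu\otimes vg^{-1}$. As an algebra, $H_q$ is a noetherian domain of Gelfand--Kirillov dimension three. Let $V$ be the comodule with basis $e_1,e_2$ and coefficient matrix
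\[
\begin{pmatrix}g&u+v\\0&g^{-1}\end{pmatrix}.
\]
Its composition factors are one dimensional, so $\ell_n(V)=2^n$.

\begin{Proposition}\label{p:brick}
If $q^4\neq1$, then $\End(V^{\otimes n})=\BC$ for all $n$.
\end{Proposition}

\begin{proof}
Let $\phi\in\End(V^{\otimes n})$. Setting $u=v=0$ shows that $\phi$ preserves the number of tensor factors $e_1$.

The quotients $H_q/(v)$ and $H_q/(u)$ are the coordinate algebras of the Borel subgroups of quantum $SL_2$ with parameters $q$ and $q^{-1}$. In both cases $V$ becomes the restriction of the vector representation. Restriction to the Borel subgroup is fully faithful for every value of the parameter: a Borel invariant vector generates a quotient of the Weyl module of highest weight zero, and is therefore invariant. So $\phi$ commutes with both quantum groups.

We take the raising operator from the first quantum group and the lowering operator from the second. Thus $\phi$ commutes with the Hopf algebra $U$ generated by a grouplike $K^{\pm1}$ and elements $x,y$, where
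\begin{gather*}
KxK^{-1}=qx,\qquad KyK^{-1}=q^{-1}y,\\
\Delta(x)=K\otimes x+x\otimes K^{-1},\qquad\Delta(y)=K^{-1}\otimes y+y\otimes K.
\end{gather*}
The action on $V$ is given by $K=\mathrm{diag}(q^{1/2},q^{-1/2})$, $xe_2=e_1$, $ye_1=e_2$ and $xe_1=ye_2=0$. We may therefore view $\phi$ as a $U$-invariant vector in $V^{\otimes n}\otimes(V^{*})^{\otimes n}$. It lies in the span $P$ of the basis vectors with equally many factors $e_1$ and $e_1^{*}$. Give $e_1,e_2^{*}$ weight $1$ and $e_2,e_1^{*}$ weight $-1$, so that $P$ is the zero weight space.

The element $z=xy-q^{-2}yx$ kills $\phi$. Expanding the coproduct gives
\[
\Delta(z)=z\otimes1+1\otimes z+(q^2-q^{-2})\,K^{-1}x\otimes yK^{-1}.
\]
So $z$ acts as the sum of its actions on the $2n$ factors, plus terms which raise the weight of one factor and lower the weight of a later one. Hence $z$ preserves $P$ and is triangular for the lexicographic order on the basis.

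On $V$ we have $z=\mathrm{diag}(1,-q^{-2})$. The antipode multiplies both $x$ and $y$ by $-q^{-1}$, so on $V^{*}$ we have $z=\mathrm{diag}(-q^{-4},q^{-2})$ in the dual basis. The diagonal entry of $z$ at a basis vector of $P$ with $j$ factors $e_1$ is thus
\[
j-(n-j)q^{-2}-jq^{-4}+(n-j)q^{-2}=j(1-q^{-4}).
\]
It vanishes only for $j=0$, which singles out one basis vector. So the kernel of $z$ on $P$ has dimension at most one, and $\phi$ is a scalar.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:false}]
Let $q$ be a primitive cube root of unity. Then $g^3,u^3,v^3$ are central. The quantum binomial theorem gives $\Delta(w^3)=g^3\otimes w^3+w^3\otimes g^{-3}$ for $w\in\{u,v\}$. So $\BC[g^{\pm3},u^3,v^3]$ is a central Hopf subalgebra, over which $H_q$ is free of rank $27$. Now apply Proposition \ref{p:brick}.
\end{proof}

\begin{Remark}
The two quantum groups in the proof combine to an action of $U_q(\widehat{\mathfrak{sl}}_2)$ on a tensor power of an evaluation module, and $z$ is essentially a Drinfeld generator. For generic $q$ this tensor power is simple by Chari and Pressley \cite{CP}. The point of the example is that the much smaller Hopf algebra $H_q$ already detects its endomorphisms.
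\end{Remark}

\section{Questions}\label{s:questions}

Our arguments leave the following points unsettled.

\begin{Question}
Let $H$ be an almost commutative bialgebra of finite Gelfand--Kirillov dimension. Then $(\dim V)^n/\ell_n(V)$ is bounded by a polynomial in $n$. Is the same true for $(\dim V)^n/b_n(V)$?
\end{Question}

\begin{Question}
Does Theorem \ref{t:dim}(c) hold for all almost commutative Hopf algebras? Weak finiteness enters only in Step 3 of the proof of Lemma \ref{l:petridis}.
\end{Question}

\begin{Question}
Does $\beta=\gd$ still hold if $X\otimes Y\cong Y\otimes X$ for all $X$ and $Y$, with no naturality assumed?
\end{Question}

\end{document}
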